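# The Third-Order Term of the Gaussian Energy-Harvesting Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the additive white Gaussian noise channel whose transmitter harvests energy into an infinite battery. The arrivals have mean $P$ and variance $\sigma^2$ and are seen causally by the transmitter only. For every error probability $\varepsilon\in(0,1)$, we prove that the largest code of length $n$ satisfies
$$\log M^*=\frac n2\log(1+P)+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\Big(\frac12-\gamma\Big)\log n+o(\log n),\qquad V=\frac{2P(P+2)+\sigma^2}{4(1+P)^2}.$$
The constant $\gamma$ is the exact price of having to meet an energy constraint in every slot with only causal knowledge of the arrivals. It depends only on $P$ and $\sigma^2$, and we characterize it by a scalar Gaussian control problem. It is always positive, is at least $3\sigma^2/(4(1+P)^2)$, and is asymptotic to this bound as $\sigma^2\to\infty$. The results also cover block energy arrivals with a fixed block length.

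## I. Introduction

A transmitter that harvests its energy can spend only what has already arrived. If $E_t$ units arrive in slot $t$ and the battery is unlimited, the channel inputs must satisfy
$$\sum_{i=1}^tX_i^2\le\sum_{i=1}^tE_i\qquad\text{for all }t\le n.\tag{1}$$
The receiver observes $Y_t=X_t+Z_t$, where the $Z_t$ are independent standard normal variables. This is the additive white Gaussian noise (AWGN) energy-harvesting (EH) channel.

Its capacity is $\mathrm C=\frac12\log(1+P)$, where $P$ is the mean arrival [1]. The constraints with $t<n$ therefore cost nothing to first order. Fong, Yang and Yener [2] studied the channel at finite blocklength. They observed that the available converse uses only the constraint with $t=n$, and proposed tightening it by using all $n$ constraints. This paper determines the optimal code size under all $n$ constraints to within $o(\log n)$ nats.

### A. Related Work

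Under a conventional power constraint, the second-order term is governed by the dispersion $P(P+2)/(2(1+P)^2)$, and the third-order term is $\frac12\log n$ [6], [7].

For the EH channel, the save-and-transmit scheme was analyzed in [2]–[5] and the best-effort scheme in [2]. The resulting lower bounds fall short of the upper bounds by a term of order at least $\sqrt n$. Shenoy and Sharma [4] proved the upper bound $n\mathrm C+\sqrt{nV}\Phi^{-1}(\varepsilon)+\frac12\log n+O(1)$ for the maximal error probability, with $V$ as in the abstract. The coefficient printed in [5, Th. 1] and quoted in [2] has $2P^2+\mathbb E[E^2]$ where $V$ has $P^2+4P+\mathbb E[E^2]$. Our result agrees with [4], and we use neither bound.

The proofs borrow several ideas. The converse conditions on correct decoding, as in the change-of-measure method [9], and uses the entropic Kneser–Poulsen theorem of Aishwarya and Li [8]. The direct part obtains its $\frac12\log n$ from the random-coding union bound, as in [7]. Continuity of mutual information in Wasserstein distance was developed in [11]. Logarithmic losses from causality are familiar in online resource allocation [16].

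### B. Main Contributions

Theorem 1 shows that the coefficient of $\log n$ exists and identifies it. Theorem 2 bounds it explicitly and evaluates it in the limit of highly variable arrivals. Unlike its counterpart under a conventional power constraint, the coefficient depends on the channel parameters and is unbounded below.

The loss arises near the two ends of the codeword. The battery starts empty, must finish almost empty, and may never be negative. At distance $t$ from either end it should hold about $\sqrt t$ units, and each doubling of $t$ costs a constant number of nats. We show that this constant is the same for the coding problem and for a problem that involves only the energy profile.

### C. Paper Outline

Section II defines the model and Section III states the results. Sections IV and V prove the direct and converse parts. Section VI concludes the paper. The lemmas and Theorem 2 are proved in the appendices.

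### D. Notation

Logarithms are natural, and $\Phi$ and $\phi$ are the standard normal distribution function and density. The letter $c$ denotes positive constants that may change from line to line. Inside a relative entropy, a random vector stands for its law. We write
$$\mathsf I(x|U)=I(x;x+Z\,|\,U),$$
where $Z$ is a standard normal vector independent of $(x,U)$.

Two standard facts are used repeatedly.

- **(B)** If $S_j$ are partial sums of centered i.i.d. variables with a finite exponential moment, then $\mathbb P\{\max_{j\le t}|S_j|>x\sqrt t\}\le2e^{-c\min(x^2,\,x\sqrt t)}$.
- **(χ)** A chi-square variable with $k\ge3$ degrees of freedom, central or not, has density at most $c/\sqrt k$.

## II. The AWGN EH Channel

### A. Problem Formulation

Fix an integer $L\ge1$. The arrivals are constant over consecutive groups of $L$ slots. Across groups they are i.i.d. copies of a variable $E\ge0$, so $L=1$ gives i.i.d. arrivals. We assume that $P=\mathbb E[E]>0$ and that $\mathbb E[e^{cE}]<\infty$ for some $c>0$. Put
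$$\sigma^2=L\operatorname{Var}(E),\qquad\lambda=\frac1{2(1+P)},\qquad V=\lambda^2(\sigma^2+4P+2P^2).$$
The battery level after slot $t$ is $B_t=\sum_{i\le t}(E_i-X_i^2)$.

### B. Standard Definitions

**Definition 1.** An $(n,M,\varepsilon)$-EH code has a message $W$ uniform on $\{1,\dots,M\}$, encoders $X_t=f_t(W,E^t)$ that always satisfy (1), and a decoder $\hat W=\varphi(Y^n)$ with $\mathbb P\{\hat W\ne W\}\le\varepsilon$. The largest such $M$ is $M^*(n,\varepsilon)$.

Since $M^*$ is nondecreasing in $n$, we may take $n$ to be a multiple of $L$. All time intervals used below consist of whole groups.

Let $q$ be the channel density. Let $Q$ denote the i.i.d. $\mathcal N(0,1+P)$ law, or its density, in any dimension. On an interval of $m$ slots,
$$\imath:=\log\frac{q(Y|X)}{Q(Y)}=m\mathrm C+\lambda\big(\|X\|^2+2\langle X,Z\rangle-P\|Z\|^2\big).\tag{2}$$
Put $G=\langle X,Z\rangle/\|X\|$, using a fixed direction if $X=0$. By rotation invariance, the pair $(G,\|Z\|^2)$ has the law of $(m^{-1/2}\sum_tZ_t,\|Z\|^2)$. It is independent of the message, the arrivals and the noise outside the interval.

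## III. The Third-Order Term

### A. A Scalar Problem

Let $w=4P+2$ and $v=2(1+P)^2=w+2P^2$. For a square-integrable vector $a\in\mathbb R^N$, jointly distributed with $U$, define the *cost*
$$J(a|U)=D\big(a+\sqrt wZ\,\big\|\,\mathcal N(0,vI)\big)+\mathsf I\Big(\frac a{2\sqrt P}\,\Big|\,U\Big).\tag{3}$$
Expanding the relative entropy gives
$$D\big(a+\sqrt wZ\,\|\,\mathcal N(0,vI)\big)=\frac{\mathbb E\|a\|^2}{2v}+\frac N2\Big(\frac wv-1-\log\frac wv\Big)-\mathsf I\Big(\frac a{\sqrt w}\Big).\tag{4}$$

**Definition 2.** Let $\xi_1,\dots,\xi_N$ be i.i.d. $\mathcal N(0,\sigma^2)$. An *$N$-step policy* consists of a random element $U$ independent of $\xi$ and square-integrable variables $b_j=b_j(U,\xi^j)\ge0$, $0\le j\le N$. Its cost is $J(a|U)$, where
$$a_j=\xi_j+\sqrt N\,(b_{j-1}-b_j).$$
For an integer $r$, put $\omega_r=(1+P^2+\sigma^2)\sqrt r$. The policy is

- *rising* if $2^r\,\mathbb Eb_0^2+\mathbb Eb_N^2\le\omega_r$;
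- *falling* if $\mathbb Eb_0^2+2^r\,\mathbb Eb_N^2\le\omega_r$.

Let $F_\uparrow(r,N)$ and $F_\downarrow(r,N)$ be the infimal costs of the two kinds, and put
$$F(r)=\sup_N\,[F_\uparrow(r,N)+F_\downarrow(r,N)].$$

To interpret this, split $m=NT$ slots into $N$ blocks. Block $j$ harvests $TP+\sqrt T\xi_j$, spends $TP+\sqrt Ta_j$, and leaves $\sqrt m\,b_j$ in the battery. The variable $U$ is what the codeword fixes in advance. The first term of (3) measures how far the output energies are from their law under $Q$. The second is the information that the output carries about the arrivals instead of the message.

### B. Preliminaries

**Lemma 1.** Let $x,x'\in\mathbb R^k$ be square-integrable.

(a) Further conditioning does not increase $\mathsf I(x|U)$. If $f$ is $1$-Lipschitz, then $\mathsf I(f(x)|U)\le\mathsf I(x|U)$.

(b) For any $y\in\mathbb R^k$, put $d=\mathbb E\,D(P_{y|x,U}\|\mathcal N(x,I))$. Then $\sqrt{\mathsf I(x|U)}\le\sqrt{I(x;y|U)}+\sqrt d$. In particular,
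$$\Big|\sqrt{\mathsf I(x|U)}-\sqrt{\mathsf I(x'|U)}\Big|\le\sqrt{\mathbb E\|x-x'\|^2/2}.$$

(c) If $\mathbb P\{x\ne x'\}\le\delta\le\frac12$ and $\mathbb E\|x\|^2,\mathbb E\|x'\|^2\le K$, then $|\mathsf I(x|U)-\mathsf I(x'|U)|\le h_2(\delta)+\sqrt{\delta kK}$, where $h_2$ is the binary entropy.

Define
$$\gamma_0=\frac{3\sigma^2}{4(1+P)^2},\qquad\gamma_1=\Big(\frac P{1+P}+\sqrt{\gamma_0}\Big)^2+\frac{3\sigma^2}{8P}.$$

**Lemma 2.** $F(r)$ is finite for $r\ge36$. As $r\to\infty$,
$$\gamma_0-o(1)\le\frac{F(r)}{r\log2}\le\gamma_1+o(1).$$

**Lemma 3.** Let $\mathbf u=N^{-1/2}(1,\dots,1)$.

(a) For any square-integrable scalar $\delta$, arbitrarily dependent on $(a,U)$,
$$J(a+\delta\mathbf u|U)\le J(a|U)+c_P\big(1+\mathbb E(\langle a,\mathbf u\rangle+\delta)^2\big),$$
where $c_P$ depends only on $P$.

(b) Fix $r\ge36$. For all large $N$ there are rising and falling policies with $\max_jb_j\le N^3$ whose costs are within $1$ of the infima.

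The next lemma connects the scalar cost with the channel.

**Lemma 4.** Let $T\ge N^{100}$ and $a\in[-N^5,N^5]^N$. Let $\Theta_1,\dots,\Theta_N$ be i.i.d. uniform on the unit sphere of $\mathbb R^T$, independent of $(a,U)$. Let block $j$ of $X$ be $(TP+\sqrt Ta_j)^{1/2}\Theta_j$, and put $Y=X+Z$ and $S=(U,\Theta)$. For all large $N$, the *loss*
$$\ell=\log\frac{q(Y|X)}{p(Y|S)}+\log\frac{p(Y)}{Q(Y)}$$
satisfies $\mathbb E\ell_+\le J(a|U)+3$ and $(\mathbb E\ell_+^2)^{1/2}\le cN^{11}$.

### C. Main Results

**Theorem 1.** The limit
$$\gamma=\gamma(P,\sigma^2)=\lim_{r\to\infty}\frac{F(r)}{r\log2}$$
exists and is finite. For every $\varepsilon\in(0,1)$,
$$\log M^*(n,\varepsilon)=n\mathrm C+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\Big(\frac12-\gamma\Big)\log n+o(\log n).$$

**Theorem 2.** We have $\gamma>0$ and $\gamma_0\le\gamma\le\gamma_1$. For fixed $P$, $\gamma/\gamma_0\to1$ as $\sigma^2\to\infty$.

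**Remark 1.** For block arrivals with $\operatorname{Var}(E)>0$, Theorem 2 gives $\gamma\sim3L\operatorname{Var}(E)/(4(1+P)^2)$ as $L\to\infty$. For constant arrivals it gives $0<\gamma\le P^2/(1+P)^2$. For the example $L=1$, $\mathbb E[E^2]=3P^2$ of [2], the third-order term is negative whenever $P\ge1.4$.

Theorem 1 follows from two propositions about
$$\Gamma_n=\frac12-\frac{\log M^*(n,\varepsilon)-n\mathrm C-\sqrt{nV}\Phi^{-1}(\varepsilon)}{\log n}.$$

**Proposition 1.** There is a constant $c_1$, depending only on $P$, such that for every $r\ge36$,
$$\limsup_n\Gamma_n\le\frac{F(r)+c_1(1+\sigma^2)\sqrt r}{r\log2}.$$

**Proposition 2.** There is a constant $c_2$ such that for every $r>\max(36,c_2^2)$,
$$\liminf_n\Gamma_n\ge\Big(1-\frac{c_2}{\sqrt r}\Big)\frac{F(r)}{r\log2}.$$

*Proof of Theorem 1.* Letting $r\to\infty$ in the two propositions gives
$$\limsup_r\frac{F(r)}{r\log2}\le\liminf_n\Gamma_n\le\limsup_n\Gamma_n\le\liminf_r\frac{F(r)}{r\log2}.$$
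All four quantities are therefore equal, and they are finite by Lemma 2. ∎

## IV. Proof of Proposition 1

Fix $r\ge36$, $R=2^r$ and $\eta\in(0,1/2)$. In this section $c$ may depend on $r$ but not on $\eta$, while $O(\cdot)$ may depend on both.

### A. The Code

**Layout.** For $1\le i\le k$ put
$$\bar m_i=\tfrac n2(1-\eta)(1-R^{-1})R^{i-k},\quad N_i=\lfloor\bar m_i^{\eta/100}\rfloor,\quad T_i=L\Big\lfloor\frac{\bar m_i}{LN_i}\Big\rfloor,\quad m_i=N_iT_i.$$
Here $k$ is the largest integer for which $\bar m_1\ge m_*$, and $m_*$ is a sufficiently large constant depending on $r$ and $\eta$. Thus $k=\log n/(r\log2)+O(1)$ and $\bar m_i/2\le m_i\le\bar m_i$.

The codeword consists of *rising phases* of lengths $m_1,\dots,m_k$, then a *middle phase*, then *falling phases* of lengths $m_k,\dots,m_1$. The middle phase takes the remaining slots, and its length lies in $[\eta n,2\eta n]$ for large $n$. We write $p^-$ and $p^+$ for the predecessor and successor of phase $p$, and $E(p)$ for its total harvest.

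**Random codewords.** Consider a rising or falling phase $p$ with parameters $m,N,T$. Take a policy of the same kind from Lemma 3(b). The codeword for this phase is $S_p=(U,\Theta_1,\dots,\Theta_N)$, as in Lemma 4. For the middle phase, $S_p$ is an i.i.d. $\mathcal N(0,P)$ sequence. These pieces are independent across phases and across messages.

Let $TP+\sqrt Ts_j$ be the harvest of block $j$. By the Komlós–Major–Tusnády theorem [13], a sum of $T$ such arrivals can be coupled with a normal variable of the same mean and variance so that their difference exceeds $c\log T+x$ with probability at most $ce^{-x/c}$. Using private randomness, the encoder thus produces from block $j$ a variable $\xi_{j+1}\sim\mathcal N(0,\sigma^2)$ close to $s_j$. It draws $\xi_1$ independently. The policy values $b_j$ and $a_j$ are then known before block $j$ starts.

**Junctions.** A rising or falling phase has a margin $\mu_p$ and an entry level $g_p$, and it passes on a surplus $e_{p^+}$:
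$$\mu_p=\sqrt{m/R},\qquad g_p=\sqrt m\,b_0+\mu_p,\qquad e_{p^+}=\sqrt m\,b_N+\mu_p+\sqrt T\sum_{j=1}^N(s_j-\xi_j).$$
The surplus is clipped to $[0,\sqrt m\,b_N+2\mu_p]$. The first phase has $e_p=0$, and the last has $g_{p^+}=0$.

For the middle phase put $\mu_p=c\sqrt{\eta n\log n}$ with $c$ large, and
$$g_p=g_{p^+}+\mu_p,\qquad e_{p^+}=e_p+\mu_p+E(p)-\|S_p\|^2,$$
with $e_{p^+}$ clipped to $[0,e_p+2\mu_p]$.

**Nominal input.** In the middle phase the nominal input is $X_p^\circ=S_p$. In any other phase put
$$\delta_p=(e_p-g_{p^+})/\sqrt m,$$
and let $a'$ be $a+\delta_p\mathbf u$ with its coordinates clipped to $[-N^5,N^5]$. Block $j$ of $X^\circ_p$ is $(TP+\sqrt Ta'_j)^{1/2}\Theta_j$. Thus each phase spends the surplus it inherits and saves the entry level of its successor, both at a constant rate.

**Actual input.** Call a rising or falling phase *regular* if

- $|\xi_j|\le N^{1/4}$ for $j\le N$, and $|\xi_{j+1}-s_j|\le1/N$ for $j<N$;
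- within every block, all partial sums of $E_t-P$ and of $TP\,\Theta_{j,t}^2-P$ are at most $\sqrt TN^{1/4}$ in absolute value.

Write $\Theta_j$ as a normalized Gaussian vector. Then (B) and the coupling show that the phase is irregular with probability $O(m^{-K})$ for every $K$.

Call the middle phase regular if all partial sums of $E_t-P$ and of $(X_t^\circ)^2-P$ are at most $\mu_p/2$ in absolute value. By (B), this fails with probability $O(1/n)$.

If $p^-$ was regular, the encoder sends $X_p^\circ$ for as long as the battery allows, and zeros afterwards. Otherwise it is silent throughout $p$. It is also silent in the first phase. This rule is causal and always satisfies (1).

Call $p$ *faulty* if it is the first phase, or if $p$ or $p^-$ is irregular.

**Claim.** If $p$ is not faulty, then $X_p=X_p^\circ$.

*Proof.* In a regular phase no clipping occurs, provided that $m_*$ is large. Suppose that a regular rising or falling phase starts with $g_p+e_p$ units and sends $X^\circ_p$. After block $j$ the battery holds
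$$\sqrt m\,b_j+\mu_p+\Big(1-\frac jN\Big)e_p+\frac jNg_{p^+}+\sqrt T\sum_{i\le j}(s_i-\xi_i).\tag{5}$$
The last term is at most $3\sqrt TN^{1/4}$ in absolute value. Inside a block, the battery is within $4\sqrt TN^{1/4}$ of the linear interpolation of (5). Since $7\sqrt TN^{1/4}\le\mu_p$ for large $N$, the battery never runs out, and it finishes at $g_{p^+}+e_{p^+}$. The same holds for a regular middle phase, directly from the definitions.

A regular phase that is silent harvests at least $mP/2\ge g_{p^+}+e_{p^+}$. By induction, whenever $p^-$ is regular, phase $p$ starts with at least $g_p+e_p$ units. The claim follows. ∎

**Decoder.** Let $p_p(\cdot|S_p)$ and $p_p(\cdot)$ be the conditional and unconditional densities of $X_p^\circ+Z_p$. The decoder maximizes
$$\jmath(S,y)=\sum_p\log\frac{p_p(y_p|S_p)}{p_p(y_p)}$$
over the $M$ codewords.

### B. A Lower Bound on the Decoding Metric

Call a phase *outer* if its length is at most $n^{1-\eta}$, and *inner* otherwise. With probability $1-O(1/n)$, no inner phase is faulty.

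Let $m_p$ be the length of phase $p$, and put $G_p=\langle X_p^\circ,Z_p\rangle/\|X_p^\circ\|$. Let $\ell_p$ be the loss of Lemma 4 for the nominal input, with $\ell_p=0$ in the middle phase. Define
$$\Lambda_p=m_p\mathrm C+\lambda\big(E(p)+2\sqrt{m_pP}\,G_p-P\|Z_p\|^2\big),\qquad\Lambda=\sum_p\Lambda_p,$$
$$\mathcal L_p=(\ell_p)_++2\lambda\,\big|\|X_p^\circ\|-\sqrt{m_pP}\big|\,|G_p|+c\,\big(m_p+E(p)+\|Z_p\|^2\big)\mathbf 1\{p\text{ outer and faulty}\}.$$
If no inner phase is faulty, then
$$\jmath(S,Y)\ge\Lambda-\sum_p\mathcal L_p-O(1).\tag{6}$$
This follows from three observations.

1. A phase that is not faulty contributes to $\jmath$ exactly (2), evaluated at $X_p^\circ$, minus $\ell_p$.
2. In a faulty outer phase, all possible inputs have squared norm at most $2m_pP$. Hence its contribution is at least $-c(m_p+\|Z_p\|^2)$, while (2) is at most $c(m_p+\|Z_p\|^2)$.
3. In a regular phase, $E(p)-\|X_p^\circ\|^2=(g_{p^+}+e_{p^+})-(g_p+e_p)$. These terms telescope to the final surplus, which is $O(1)$. An irregular phase adds at most $E(p)+cm_p$.

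We next bound the means. For a rising or falling phase,
$$\langle a,\mathbf u\rangle=\langle\xi,\mathbf u\rangle+b_0-b_N.$$
In a rising phase, $e_p$ and $g_{p^+}$ are at most a universal multiple of $\sqrt m(1+b_N^-)$ and $\sqrt m(1+\sqrt R\,b_0^+)$, respectively. Here the superscripts refer to the neighboring phases. In a falling phase the corresponding bounds are $\sqrt m(1+\sqrt R\,b_N^-)$ and $\sqrt m(1+b_0^+)$.

By Definition 2, $\mathbb E(\langle a,\mathbf u\rangle+\delta_p)^2$ is therefore at most a universal multiple of $\omega_r$. The two neighbors of the middle phase incur an additional $c\eta\log n$.

Clipping changes $a+\delta_p\mathbf u$ only in an irregular phase, and it reduces the norm. By (4) and Lemma 1(c), it raises the cost by at most $1$. Also,
$$\big|\|X_p^\circ\|-\sqrt{mP}\big|\le|\langle a',\mathbf u\rangle|/\sqrt P.$$
Lemmas 3 and 4 now give, with $c_1$ depending only on $P$,
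$$\mathbb E\mathcal L_p\le F_{\uparrow}(r,N)+\tfrac12c_1(1+\sigma^2)\sqrt r$$
for a rising phase, and the same bound with $F_\downarrow$ for a falling phase. The exceptions are the first phase and the middle phase, where $\mathbb E\mathcal L_p=O(1)$, and the additional $c\eta\log n$ just noted.

Let $\mathcal L_{\rm out}$ be the sum over the outer phases plus the $O(1)$ in (6), and let $\mathcal L_{\rm in}$ be the sum over the inner phases. Write $\Gamma^*$ for the right-hand side in Proposition 1. For large $n$,
$$\mathbb E\mathcal L_{\rm out}\le\Gamma^*\log n+O(1),\qquad\mathbb E\mathcal L_{\rm out}^2\le n^{\eta/4},\qquad\mathbb E\mathcal L_{\rm in}\le c\eta\log n.\tag{7}$$
The second bound uses Lemma 4 and $N\le n^{\eta/100}$. The third holds because there are at most $c\eta\log n$ inner phases.

### C. The Error Probability

Let $S'$ be an independent codeword and fix $y$. Tilting the law of $S'$ by $e^{\jmath(S',y)}$ gives a probability law under which the phases remain independent. Under this law the middle piece is $\mathcal N(\frac P{1+P}y_p,\frac P{1+P}I)$, and its contribution to $\jmath$ is a constant minus $\|y_p-S_p'\|^2/2$. By (χ), $\jmath(S',y)$ has tilted density at most $c/\sqrt{\eta n}$. Undoing the tilt gives
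$$\mathbb P\{\jmath(S',y)\ge t\}\le ce^{-t}/\sqrt{\eta n}.$$
Put $\theta=\log(cM/\sqrt{\eta n})$, and let $\Xi$ be an independent standard exponential variable. The union bound over the other codewords, followed by (6), gives
$$\mathbb P\{\hat W\ne W\}\le\mathbb E\min\{1,e^{\theta-\jmath(S,Y)}\}\le\mathbb P\{\Lambda\le\theta+\mathcal L_{\rm out}+\mathcal L_{\rm in}+\Xi\}+O(1/n).$$

In the middle phase, $\|Z_p\|^2-G_p^2$ is a chi-square variable that enters $\Lambda$ linearly. It is independent of all the other variables in the last event. By (χ) and (7), dropping $\mathcal L_{\rm in}+\Xi$ changes the probability by at most $c\sqrt\eta\,\log n/\sqrt n$.

For $\mathcal L_{\rm out}$ we need the exact constant. Let $\Lambda_{\rm out}$ be the sum of $\Lambda_p$ over the outer phases and the last inner falling phase, and put $\Lambda_{\rm in}=\Lambda-\Lambda_{\rm out}$. An outer loss $\mathcal L_p$ depends only on the codeword, on $Z_p$, and on the arrivals and private randomness in $p$ and $p^-$. By the remark after (2), $\Lambda_{\rm in}$ is therefore independent of $(\Lambda_{\rm out},\mathcal L_{\rm out})$.

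By the same remark, $\Lambda$ and $\Lambda_{\rm in}$ are distributed as sums of i.i.d. terms, with mean $\mathrm C$ and variance $V$ per slot. Put $s^2=\operatorname{Var}\Lambda_{\rm in}\sim nV$ and $z=(\theta-n\mathrm C)/s$. Apply the Berry–Esseen theorem to $\Lambda_{\rm in}$ and use $|\phi'|\le1$:
$$\mathbb P\{\theta<\Lambda\le\theta+\mathcal L_{\rm out}\}\le\phi(z)\frac{\mathbb E\mathcal L_{\rm out}}s+\frac{\mathbb E\big[\mathcal L_{\rm out}\big(|\Lambda_{\rm out}-\mathbb E\Lambda_{\rm out}|+\mathcal L_{\rm out}\big)\big]}{s^2}+O(n^{-1/2}).$$
Since $\operatorname{Var}\Lambda_{\rm out}=O(n^{1-\eta})$, the second term is $o(n^{-1/2})$ by (7) and the Cauchy–Schwarz inequality.

Choose $M$ so that $\theta=n\mathrm C+\sqrt{nV}\Phi^{-1}(\varepsilon)-\Gamma\log n+o(1)$. Applying the Berry–Esseen theorem to $\Lambda$ then gives
$$\mathbb P\{\hat W\ne W\}\le\varepsilon+\Big[\frac{\phi(\Phi^{-1}(\varepsilon))}{\sqrt V}(\Gamma^*-\Gamma)+c\sqrt\eta+o(1)\Big]\frac{\log n}{\sqrt n}.$$
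For any $\Gamma>\Gamma^*$, the right-hand side is below $\varepsilon$ when $\eta$ is small and $n$ is large. Some realization of the codebook and the private randomness does at least as well. Since $\log M=\theta+\frac12\log n+O(1)$, the proposition follows. ∎

## V. Proof of Proposition 2

By Proposition 1, $\limsup\Gamma_n<\Gamma_0$ for some finite $\Gamma_0$. Fix any $\Gamma$ with $\liminf\Gamma_n<\Gamma<\Gamma_0$. Consider optimal codes along a subsequence on which $\Gamma_n\le\Gamma-\eta$ for some $\eta>0$. Fix $r$ and $N$, and put
$$\theta=\log M+(\Gamma-\tfrac12)\log n\ \ge\ n\mathrm C+\sqrt{nV}\Phi^{-1}(\varepsilon)+\eta\log n.$$

### A. An Event of Correct Decoding

Let $\bar E=\sum_{t\le n}E_t$, define $\imath$ and $G$ on the whole codeword, and put
$$\Lambda=n\mathrm C+\lambda\big(\bar E+2\sqrt{\bar E}\,G-P\|Z\|^2\big).$$
Since $0\le\sqrt{\bar E}-\|X\|\le B_n/\sqrt{\bar E}$, equation (2) gives
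$$\imath\le\Lambda-\lambda B_n/2\qquad\text{whenever }4|G|\le\sqrt{\bar E}.\tag{8}$$
The condition in (8) fails with exponentially small probability.

Given the arrivals, $2\sqrt{\bar E}G-P\|Z\|^2$ is distributed as $\sum_t(2\sqrt{\bar E/n}\,Z_t-PZ_t^2)$. Apply the Berry–Esseen theorem to this sum. Replacing $\bar E/n$ by $P$ in its variance costs $O(\mathbb E|\bar E/n-P|)=O(n^{-1/2})$. A second application, to $\bar E$, gives
$$\mathbb P\{\Lambda\le x\}=\Phi\big((x-n\mathrm C)/\sqrt{nV}\big)+O(n^{-1/2})$$
uniformly in $x$. Consequently,
$$\mathbb P\{\hat W=W,\ \Lambda\le\theta\}\ge c\log n/\sqrt n.\tag{9}$$
Also, since the decoding regions are disjoint, every set $\mathcal Y$ of outputs satisfies
$$\mathbb P\{\hat W=W,\ \imath\le x,\ Y\in\mathcal Y\}\le e^xQ(\mathcal Y)/M.\tag{10}$$

Let $t_0$ be the least multiple of $NL$ above $\log^3n$, and put $t_l=2^lt_0$ for all $l$ with $t_l\le n/4$. Consider the intervals $(0,t_0]$ and $(t_{l-1},t_l]$, together with their mirror images under $t\mapsto n-t$. To each such interval $I$ attach $G_I$ and the three normalized sums
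$$\frac{\sum_I(E_t-P)}{\sqrt{|I|}},\qquad\frac{\sum_I(Z_t^2-1)}{\sqrt{|I|}},\qquad\frac{\sum_I(Y_t^2-1-P)}{\sqrt{|I|}}.$$
Each of the four families has $O(\log n)$ members. They are independent, under $\mathbb P$ for the first three families and under $Q$ for the last.

By (B), each member $x_I$ satisfies $\mathbb Ee^{c\min(x_I^2,|I|)}\le2$. Since $|I|\ge\log^3n$, Chernoff's bound gives a constant $K$, independent of $r$ and $N$, such that in each family $\sum_Ix_I^2\le K\log n$ except with probability $n^{-|\Gamma_0|-1}$.

Let $\mathcal A$ be the event in (9), intersected with the condition in (8), the event $\imath\ge\log M-\log n$, and these four bounds. By (10), the intersection removes only $O(1/n)$ in probability. Hence
$$\mathbb P(\mathcal A)\ge c\log n/\sqrt n.$$
On $\mathcal A$ we have $\log M-\log n\le\imath\le\theta$, and (8) gives $B_n=O(\log n)$.

On $\mathcal A$ we also have $\|X_I\|\le\|Y_I\|+\|Z_I\|\le c\sqrt{|I|}$. Now use
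$$\|X_I\|^2=\|Y_I\|^2-\|Z_I\|^2-2\|X_I\|G_I.$$
It shows that the battery increments over the intervals $I$, divided by $\sqrt{|I|}$, have squares summing to at most $c\log n$. The levels $B_{t_l}/\sqrt{t_l}$ and $(B_{n-t_l}-B_n)/\sqrt{t_l}$ are bounded by convolutions of these increments with the sequence $2^{-l/2}$. Young's inequality therefore gives
$$\sum_l\frac{B_{t_l}^2+B_{n-t_l}^2}{t_l}\le K'\log n\quad\text{on }\mathcal A,\tag{11}$$
with $K'$ independent of $r$, $N$ and $\Gamma$.

### B. Change of Measure

Put $\mathbb P'=\mathbb P(\cdot|\mathcal A)$, and let primes denote quantities computed under $\mathbb P'$. Let the subscript $o$ denote the slots outside $(n/4,3n/4]$.

Given $(W,E^n,Z_o)$, the variable $\imath$ is an affine function of a noncentral chi-square variable in the remaining noise. On $\mathcal A$ it lies in an interval of length $O(\log n)$. By (χ),
$$\mathbb P(\mathcal A\,|\,W,E^n,Z_o)=O(\log n/\sqrt n).$$
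Hence the law of $(W,E^n,Z_o)$ under $\mathbb P'$ has a bounded density with respect to its law under $\mathbb P$. In particular,
$$D(P'_{W,E^n,Z_o}\|P_{W,E^n,Z_o})=O(1).\tag{12}$$

Under $\mathbb P'$, the message is a function of $Y$. Thus $I'(W;Y)=H'(W)\ge\log M-O(1)$. Moreover,
$$I'(W;Y)+I'(E^n;Y|W)+D(P'_Y\|Q)=\mathbb E'\imath+\mathbb E'D(P'_{Y|W,E^n}\|P_{Y|W,E^n})\le\theta+\log\frac1{\mathbb P(\mathcal A)}.$$
The last term is at most $\frac12\log n$. It follows that
$$I'(E^n;Y|W)+D(P'_Y\|Q)\le\Gamma\log n+O(1).$$
Now $I'(X_o;Y_o|W)\le I'(E^n;Y|W)$. Lemma 1(b), applied with (12), therefore gives
$$\mathsf I'(X_o|W)+D(P'_Y\|Q)\le\Gamma\log n+O(\sqrt{\log n}).\tag{13}$$

### C. Reduction to the Scalar Problem

Choose a residue class of $l$ modulo $r$ whose share of the $\mathbb P'$-expectation of (11) is at most $K'\log n/r$. For $l$ in this class, pair the *rising interval* $(t_l,t_{l+r}]$ with the *falling interval* $(n-t_{l+r},n-t_l]$. There are $k\sim\log n/(r\log2)$ pairs.

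Split each such interval $p$, of length $m$, into $N$ blocks of length $T$. Define:

- $U_p$, the message together with the arrivals before $p$;
- $\varrho_p$, the vector of the norms of the $N$ input blocks;
- $\Psi_p$, the vector with entries $(\|Y_{\text{block }j}\|^2-T(1+P))/\sqrt T$;
- $b_0,\dots,b_N$, the battery levels at the block boundaries, divided by $\sqrt m$.

The inputs before $p$ are functions of $U_p$. The chain rule and Lemma 1(a) give
$$\mathsf I'(X_o|W)\ge\sum_p\mathsf I'(X_p|U_p)\ge\sum_p\mathsf I'(\varrho_p|U_p),$$
because taking block norms is a $1$-Lipschitz map. Since $Q$ is a product law, $D(P'_Y\|Q)\ge\sum_pD(P'_{\Psi_p}\|Q_{\Psi_p})$. Put
$$J_p=D(P'_{\Psi_p}\|Q_{\Psi_p})+\mathsf I'(\varrho_p|U_p).$$
By (13),
$$\sum_pJ_p\le(\Gamma+o(1))\log n.\tag{14}$$

Let $d_p$ be the relative entropy of the $\mathbb P'$-law of $(U_p,E_p,Z_p)$ with respect to $P'_{U_p}\times P_{E_p}\times P_{Z_p}$. The chain rule, convexity and (12) give $\sum_pd_p=O(1)$.

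**Lemma 5.** Consider a sequence of such intervals with $T\to\infty$ and $d_p\to0$. If $2^r\mathbb E'b_0^2+\mathbb E'b_N^2\le\sqrt r$, then $\liminf J_p\ge F_\uparrow(r,N)$. If $\mathbb E'b_0^2+2^r\mathbb E'b_N^2\le\sqrt r$, then $\liminf J_p\ge F_\downarrow(r,N)$.

We have $2^r/m\le2/t_l$ and $1/m\le2/t_{l+r}$. Hence the moment expressions in Lemma 5 sum, over all pairs, to at most $4K'\log n/r\le3K'k$.

Put $c_2=3K'$. All but $c_2k/\sqrt r$ pairs satisfy both moment conditions. All but $\sqrt k$ pairs have $d_p=O(k^{-1/2})$ for both intervals. Among the remaining pairs, choose the one with the smallest total $J_p$. By (14) and Lemma 5,
$$\Big(1-\frac{c_2}{\sqrt r}\Big)\big[F_\uparrow(r,N)+F_\downarrow(r,N)\big]\le\Gamma\,r\log2.$$
Take the supremum over $N$, and let $\Gamma$ decrease to $\liminf\Gamma_n$. ∎

## VI. Concluding Remarks

The optimal code size of the AWGN EH channel has been determined to within $o(\log n)$ nats. The arrivals affect the first three terms only through their mean and variance. These terms are attained by spherical blocks whose radii follow a scalar policy.

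The constant $\gamma$ is given by a variational formula, which we have not evaluated in closed form at general $(P,\sigma^2)$. Propositions 1 and 2 show that $F(r)/(r\log2)$ approximates it with error $O(r^{-1/2})$. The order of the remainder in Theorem 1 is open, as is the third-order term when $L$ grows with $n$.

## Appendix A: Proof of Lemma 1

(a) The first assertion holds because conditioning reduces $h(x+Z|U)$. The theorem of [8, Th. 1.7] states that $h(f(x)+Z)\le h(x+Z)$ for every $1$-Lipschitz $f:\mathbb R^k\to\mathbb R^k$ and every random vector $x$. Apply it conditionally on $U$. If the dimensions differ, pad with zero coordinates, which leaves $\mathsf I$ unchanged.

(b) Talagrand's inequality [10] states that $W_2^2(\nu,\mathcal N(x,I))\le2D(\nu\|\mathcal N(x,I))$. We may therefore write $y=x+Z+\Delta$, with $Z$ standard normal and independent of $(x,U)$, and with $\mathbb E\|\Delta\|^2\le2d$.

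Let $Z'$ be an independent standard normal vector and let $t>0$. Since $x+Z+\sqrt tZ'=y+(\sqrt tZ'-\Delta)$,
$$\mathsf I\big(x/\sqrt{1+t}\,\big|\,U\big)\le I(x;y|U)+I(\Delta;\sqrt tZ'-\Delta)\le I(x;y|U)+d/t.$$
Gaussian mutual information is concave in the signal-to-noise ratio [12]. Hence $\mathsf I(x|U)\le(1+t)(I(x;y|U)+d/t)$, and optimizing over $t$ proves the first assertion. For the second, take $y=x'+Z$.

(c) Conditioning on the indicator of $\{x\ne x'\}$ lowers each quantity by at most $h_2(\delta)$. The two conditional quantities agree off this event. If the event has probability $\delta'$, it contributes to each a number between $0$ and
$$\frac{\delta'k}2\log\Big(1+\frac K{\delta'k}\Big)\le\sqrt{\delta kK}.\qquad∎$$

## Appendix B: Proofs of Lemma 2 and Theorem 2

**Upper bound.** Consider two events for standard Brownian motion on $[0,1]$.

- Started at $2^{-r/2}$, it stays positive and ends below $1$.
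- Started at $1$, it stays positive and ends below $2^{-r/2}$.

By the reflection principle, their probabilities satisfy $\pi_\uparrow\ge c2^{-r/2}$ and $\pi_\downarrow\ge c2^{-r}$ with $c$ universal. We build each policy as a sum $b=b^{s}+b^{e}$ of two independent parts.

For a rising policy, $b^s$ consists of the samples at times $j/N$ of $\sqrt2P$ times a Brownian motion conditioned on the first event. For a falling policy it is the time reversal of this sequence. In both cases $b^s$ is included in $U$.

The vector with entries $a^s_j=\sqrt N(b^s_{j-1}-b^s_j)$ has density at most $1/\pi_\uparrow$ with respect to $\mathcal N(0,2P^2I)$. By the Gaussian logarithmic Sobolev inequality [15], adding $\sqrt wZ$ contracts relative entropy by the factor $2P^2/v$. Therefore
$$D_s:=D\big(a^s+\sqrt wZ\,\|\,\mathcal N(0,vI)\big)\le\frac{P^2}{(1+P)^2}\log\frac1{\pi_\uparrow}.$$

For $b^e$, write $\xi_j=\sigma\sqrt N(\beta_{j/N}-\beta_{(j-1)/N})$ for a Brownian motion $\beta$, and include its bridges between grid points in $U$. Take the first event for a rising policy and the second for a falling policy, and let $\pi$ be its probability.

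Doob's transform realizes the conditioned process as the strong solution of an equation driven by $\beta$. Its drift $f$ satisfies $\mathbb E\int_0^1f^2=2\log(1/\pi)$ [14]. Let $b^e$ be $\sigma$ times the samples of this solution. Then
$$a^e_j=-\sigma\sqrt N\int_{(j-1)/N}^{j/N}f,\qquad D_e:=\frac{\mathbb E\|a^e\|^2}{2v}\le\frac{\sigma^2}v\log\frac1\pi.$$

The moment expression in Definition 2 is at most $2(\sigma+\sqrt2P)^2$, which is at most $\omega_r$ for $r\ge36$. Condition on $a^e$, and use convexity together with $\|\mathbb Ea^s\|^2/(2v)\le D_s$. This gives
$$J(a|U)\le\big(\sqrt{D_s}+\sqrt{D_e}\big)^2+\mathsf I\Big(\frac{a^e}{2\sqrt P}\Big),\qquad\mathsf I\Big(\frac{a^e}{2\sqrt P}\Big)\le\frac{\sigma^2}{4P}\log\frac1\pi.\tag{15}$$
These bounds do not depend on $N$. Adding the rising and falling cases and applying Minkowski's inequality gives $F(r)\le\gamma_1r\log2+O(\sqrt r)$.

**Lower bound.** Assume $\sigma>0$. For any policy put $\Psi=a+\sqrt wZ$, $\bar a=\mathbb E[a|\xi]$ and $\bar b=\mathbb E[b|\xi]$. Since $w\ge4P$ and $U$ is independent of $\xi$, the second term of (3) is at least $I(\xi;\Psi|U)\ge I(\xi;\Psi)$. Hence
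$$J(a|U)\ge\mathbb E\,D\big(P_{\Psi|\xi}\|\mathcal N(0,vI)\big)\ge\frac{\mathbb E\|\bar a\|^2}{2v}.$$
By Jensen's inequality, $\bar b$ is a policy of the same kind as $b$. Its initial value $\bar b_0$ is constant.

Put $\zeta_j=\xi_j-\bar a_{j-1}$, with $\bar a_0=0$. Since $\bar a_{j-1}$ depends only on $\xi^{j-1}$, we have $D(\zeta\|\xi)\le\mathbb E\|\bar a\|^2/(2\sigma^2)$. The walk with steps $\zeta_j$ satisfies
$$\bar b_0+N^{-1/2}\sum_{i\le j}\zeta_i=\bar b_j+\bar a_j/\sqrt N.$$
Fix a large $r$, put $\delta=r2^{-r/2}$, and let $N\to\infty$ along policies of bounded cost. Then $\max_j|\bar a_j|/\sqrt N\to0$ in probability.

- For a rising policy, $\bar b_0\le\delta$, and the walk stays above $-\delta$ with probability tending to one. With steps $\xi_j$ instead, this event has limiting probability at most $c\delta$.
- For a falling policy, the walk stays above $-\delta$ and ends below $\delta$ with limiting probability at least $1-4\omega_r/r^2$. With steps $\xi_j$, this event has limiting probability at most $c\delta^2$.

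The bounds for steps $\xi_j$ follow from Donsker's theorem and the reflection principle. By data processing, $D(\zeta\|\xi)$ is at least $(\frac12-o(1))r\log2$ in the first case and $(1-o(1))r\log2$ in the second. Thus
$$F(r)\ge\Big(\frac{3\sigma^2}{2v}-o(1)\Big)r\log2=(\gamma_0-o(1))\,r\log2.$$
This proves Lemma 2, and with it the bounds $\gamma_0\le\gamma\le\gamma_1$.

**Positivity.** Only the case $\sigma=0$ remains. A one-step rising policy has $a\le b_0$, so $\mathbb Ea_+^2\le2^{-r}\omega_r<P^2$ for large $r$.

Suppose that $F_\uparrow(r,1)=0$. Along a minimizing sequence, $a+\sqrt wZ$ converges in law to $\mathcal N(0,v)$. By characteristic functions, $a$ converges in law to $\mathcal N(0,2P^2)$. Fatou's lemma then gives $\liminf\mathbb Ea_+^2\ge P^2$, a contradiction. Hence $F(r)>0$ for all large $r$, and Proposition 2 gives $\gamma>0$.

**Large variance.** Fix $P$ and $r$. The drift $f$ does not depend on $\sigma$ or $N$. Approximate it in $L^2(\Omega\times[0,1])$, to within $\delta$, by a random function with finitely many values, say $K$. Lemma 1(b) gives
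$$\mathsf I\Big(\frac{a^e}{2\sqrt P}\Big)^{1/2}\le\sqrt{\log K}+\frac{\sigma\delta}{\sqrt{8P}}.$$
The information term in (15) is therefore $o(\sigma^2)$, uniformly in $N$.

Every pair $(P,\sigma^2)$ arises from some bounded arrival law, so Proposition 1 applies. With (15) it yields
$$\limsup_{\sigma\to\infty}\frac\gamma{\sigma^2}\le\frac3{2v}+O(r^{-1/2}).$$
Letting $r\to\infty$ completes the proof of Theorem 2. ∎

## Appendix C: Proof of Lemma 3

(a) Split $\mathbb R^N$ into the line through $\mathbf u$ and its orthogonal complement. The shift does not affect the complement. By data processing, the complement contributes to each term of (3) no more than that term's value at $a$.

Put $x=\langle a,\mathbf u\rangle+\delta$. By the chain rule, the remaining coordinate adds at most $\mathbb Ex^2/(8P)$ to the second term of (3). Its conditional entropy is at least that of its noise, so it adds at most $\mathbb Ex^2/(2v)+\frac12\log(v/w)$ to the first term.

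(b) Take a policy whose cost is within $\frac12$ of the infimum. By (4) and the bound $\mathsf I(a/\sqrt w)\le\frac N2\log(1+\mathbb E\|a\|^2/(Nw))$, we have $\mathbb E\|a\|^2\le cN$. Hence
$$\mathbb E\max_jb_j^2\le2\mathbb Eb_0^2+2\mathbb E\|\xi-a\|^2\le cN.$$
The event $\mathcal B=\{\max_jb_j>N^3\}$ thus has probability at most $cN^{-5}$.

Replace $b_j$ by $\min(b_j,N^3)$, and call the new expenditures $a'$. The moment condition is preserved, $a'=a$ off $\mathcal B$, and $|\xi_j-a_j'|\le|\xi_j-a_j|$. By Hölder's inequality,
$$\mathbb E\|a'\|^2-\mathbb E\|a\|^2\le4\,\mathbb E\big[\|\xi\|\,\|\xi-a\|\,\mathbf 1_{\mathcal B}\big]\le cN\cdot N^{-5/4}.$$
By Lemma 1(c), the information terms in (3) and (4) change by $o(1)$. ∎

## Appendix D: Proof of Lemma 4

The mean of $\ell$ is $I(X;Y|S)+D(Y\|Q)$. Each of the two logarithms in $\ell$ is below $-t$ with probability at most $e^{-t}$. Hence $\mathbb E\ell_+\le\mathbb E\ell+2$.

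Put $\varrho_j=(TP+\sqrt Ta_j)^{1/2}$. Given $S$, the projections of the output blocks on the directions $\Theta_j$ form a sufficient statistic. So $I(X;Y|S)=\mathsf I(\varrho|U)$. Since
$$\varrho_j-\sqrt{TP}=\frac{a_j}{2\sqrt P}+O(N^{10}/\sqrt T),$$
Lemma 1(b) shows that this equals $\mathsf I(a/(2\sqrt P)|U)+o(1)$.

Let $\Psi$ be the vector of normalized output energies, as in Section V-C, and let $q_T$ be the density of one coordinate under $Q$. Rotation invariance in each block gives
$$D(Y\|Q)=-\sum_j\mathbb E\log q_T(\Psi_j)-h(\Psi|a)-I(a;\Psi).\tag{16}$$

Given $a$, the $\Psi_j$ are independent, with means $a_j$ and variances $w+4a_j/\sqrt T$. Each is a shift of $((\varrho_j+G_j)^2+\chi^2_{T-1})/\sqrt T$, with $G_j$ standard normal and independent of the chi-square variable. The two summands have entropies
$$h\big((\varrho_j+G_j)^2\big)=\tfrac12\log(8\pi e\varrho_j^2)+O(1/T),\qquad h(\chi^2_{T-1})=\tfrac12\log(4\pi eT)+O(1/T).$$
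The entropy power inequality therefore gives
$$h(\Psi|a)\ge\frac N2\log(2\pi ew)-O(N^6/\sqrt T).$$
It follows that $\mathbb E\,D(P_{\Psi|a}\|\mathcal N(a,wI))=O(N^6/\sqrt T)$. By Lemma 1(b), $I(a;\Psi)\ge\mathsf I(a/\sqrt w)-o(1)$.

Put $x=\Psi_j/((1+P)\sqrt T)$. The formula for the chi-square density and Stirling's formula give
$$\Big|\log q_T(\Psi_j)+\tfrac12\log(2\pi v)+\frac{\Psi_j^2}{2v}\Big|\le\frac cT+c\,(|x|+T|x|^3)\Big(1+\frac1{1+x}\Big).\tag{17}$$
Every fixed $L^p$ norm of $\Psi_j$ is $O(N^5)$, and that of $1/(1+x)$ is bounded. So the right-hand side of (17) has $L^2$ norm $O(N^{15}/\sqrt T)$.

Substitute these estimates in (16) and compare with (4). This shows that $D(Y\|Q)$ is at most the first term of (3) plus $o(1)$, which proves the bound on the mean.

For the second moment, let $X'$ be an independent copy of $X$ given $S$. Then $\|X-X'\|^2\le cN^{11}$, and Jensen's inequality gives
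$$\log\frac{q(Y|X)}{p(Y|S)}\le\langle X-\mathbb E[X|S],Z\rangle+cN^{11}.$$
By (χ), the density of $\Psi$ is at most $c^N$. Hence $\log(p(Y)/Q(Y))\le cN-\sum_j\log q_T(\Psi_j)$, and by (17) this bound has $L^2$ norm $O(N^{11})$. ∎

## Appendix E: Proof of Lemma 5

Drop the subscript $p$. Pass to a subsequence along which $J_p$ converges to its lower limit, which we may assume finite. By Pinsker's inequality, $\mathbb P'$ is within $o(1)$ in total variation of
$$\mathbb P^\circ=P'_U\times P_E\times P_Z.$$

Under $\mathbb P^\circ$, the normalized block harvests $s_j$ obey the central limit theorem. We can therefore realize the arrivals of block $j$ as a function of independent variables $(\xi_j,\nu_j)$, with $\xi_j\sim\mathcal N(0,\sigma^2)$ and $s_j-\xi_j\to0$ in probability. Then $b_j$ is a nonnegative function of $\xi^j$ and $U'=(U,\nu)$. Define $a$ from $(\xi,b)$ as in Definition 2. Conservation of energy gives
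$$x_j:=\frac{\varrho_j^2-TP}{\sqrt T}=a_j+s_j-\xi_j.$$

The laws $Q_\Psi$ converge to $\mathcal N(0,vI)$, and $D(P'_\Psi\|Q_\Psi)$ is bounded. Hence $\Psi$ is tight. In block $j$ we have $\varrho_j\le\|Y_j\|+\|Z_j\|$ and
$$\Psi_j=x_j+\frac{2\varrho_jG_j}{\sqrt T}+\frac{\|Z_j\|^2-T}{\sqrt T}.$$
So $x$ is tight, and therefore so is $b$.

Along a further subsequence, $(\xi,b,a)$ converges in law to some $(\xi,b^*,a^*)$. The vector $y=2\sqrt P(\varrho-\sqrt{TP}\,\mathbf 1)$ satisfies $y-a\to0$ in probability, and $\Psi$ converges in law to $a^*+\sqrt wZ$. Lower semicontinuity of relative entropy gives
$$D\big(a^*+\sqrt wZ\,\|\,\mathcal N(0,vI)\big)\le\liminf D(P'_\Psi\|Q_\Psi).\tag{18}$$
In particular $a^*$ is square-integrable. So is $b^*$, by the moment condition on $b_0$ and Fatou's lemma.

Fix $K$. Let $a^K$ be the expenditures of the policy $\min(b_j,K)$, and let $y^K$ be $y$ with its coordinates clipped to $[-K,K]$. The moment expression of this policy under $\mathbb P^\circ$ is at most $\sqrt r+o(1)<\omega_r$. It is therefore eventually rising or falling, as required.

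The pair $(a^K,y^K)$ converges in law, with uniformly integrable squares. As $K\to\infty$, both components of the limit tend to $a^*$ in $L^2$. This has two consequences, when $T\to\infty$ first and then $K\to\infty$.

First, by (4) and Lemma 1(b), the first term of $J(a^K|U')$ tends to the left-hand side of (18).

Second, $\mathbb E^\circ\|a^K-y^K\|^2\to0$, and so
$$\mathsf I^\circ\Big(\frac{a^K}{2\sqrt P}\Big|U'\Big)\le\mathsf I^\circ\Big(\frac{y^K}{2\sqrt P}\Big|U\Big)+o(1)\le\mathsf I'\Big(\frac{y^K}{2\sqrt P}\Big|U\Big)+o(1)\le\mathsf I'(\varrho|U)+o(1).$$
The first step uses Lemma 1(a) and (b). The second uses Lemma 1(c), since $\mathbb P^\circ$ and $\mathbb P'$ have the same marginal for $U$ and are close in total variation. The third uses Lemma 1(a), since clipping is $1$-Lipschitz.

Thus there are policies of the required kind with cost at most $\lim J_p+o(1)$. ∎

## References

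[1] O. Ozel and S. Ulukus, "Achieving AWGN capacity under stochastic energy harvesting," *IEEE Trans. Inf. Theory*, 2012.

[2] S. L. Fong, J. Yang, and A. Yener, "Non-asymptotic achievable rates for Gaussian energy-harvesting channels: Save-and-transmit and best-effort," arXiv:1805.02829.

[3] S. L. Fong, V. Y. F. Tan, and J. Yang, "Non-asymptotic achievable rates for energy-harvesting channels using save-and-transmit," arXiv:1507.02444.

[4] K. G. Shenoy and V. Sharma, "Finite blocklength analysis of energy harvesting channels," arXiv:1612.06844.

[5] S. L. Fong, V. Y. F. Tan, and A. Özgür, "On achievable rates of AWGN energy-harvesting channels with block energy arrival and non-vanishing error probabilities," arXiv:1701.02088.

[6] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.

[7] V. Y. F. Tan and M. Tomamichel, "The third-order term in the normal approximation for the AWGN channel," *IEEE Trans. Inf. Theory*, 2015.

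[8] G. Aishwarya and D. Li, "The Kneser–Poulsen phenomena for entropy," arXiv:2409.03664.

[9] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, 2020.

[10] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[11] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[12] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[13] J. Komlós, P. Major, and G. Tusnády, "An approximation of partial sums of independent RV's, and the sample DF. II," *Z. Wahrsch. Verw. Gebiete*, 1976.

[14] H. Föllmer, "An entropy approach to the time reversal of diffusion processes," in *Stochastic Differential Systems*, Springer, 1985.

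[15] L. Gross, "Logarithmic Sobolev inequalities," *Amer. J. Math.*, 1975.

[16] A. Arlotto and X. Xie, "Logarithmic regret in the dynamic and stochastic knapsack problem with equal rewards," *Stochastic Systems*, 2020.
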